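\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Generalized spectral characterization of mixed graphs:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a self-converse mixed graph on $n$ vertices, with Hermitian adjacency matrix $A$ and walk matrix $W$, and assume that $2^{-\lfloor n/2\rfloor}\det W$ is square-free in $\Z[i]$. Wang, Qiu, Qian and Wang proved that if a self-converse mixed graph has the same generalized spectrum as $G$, then the unitary matrix $U$ relating the two graphs becomes Gaussian integral after multiplication by $1+i$. We give a short, self-contained proof. One identity for the adjugate of $xI-A$ reduces the theorem to a question about products of square-zero elements in a finite ring, and this question takes a few lines at each prime. One further computation removes the factor $1+i$. Hence the two graphs are isomorphic, as those authors conjectured.
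\end{abstract}

\section{Introduction}

The \emph{spectrum} of a graph is the multiset of eigenvalues of its adjacency matrix. It is an old and difficult problem to decide when the spectrum identifies a graph up to isomorphism; see the survey \cite{vDH}. More is known about the \emph{generalized spectrum}, which also records the spectrum of the complement. For a graph $G$ on $n$ vertices with adjacency matrix $A$, write $e$ for the all-one vector and
\[
W=W(G)=[e,Ae,\ldots,A^{n-1}e]
\]
for the \emph{walk matrix}. The arithmetic study of $W$ begun by Wang and Xu \cite{WX} led to the following criterion.

\begin{theorem}[Wang \cite{W13,W17}]\label{wang}
A graph for which $2^{-\lfloor n/2\rfloor}\det W$ is odd and square-free is determined by its generalized spectrum.
\end{theorem}

Wang, Qiu, Qian and Wang \cite{WQQW} considered the same question for \emph{mixed graphs}, that is, simple graphs in which some edges carry a direction.

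\begin{definition}[\cite{LL,GM}]
The \emph{Hermitian adjacency matrix} $A=A(G)=(a_{st})$ of a mixed graph $G$ has $a_{st}=a_{ts}=1$ for each undirected edge $st$, and $a_{st}=i$, $a_{ts}=-i$ for each edge directed from $s$ to $t$. Its other entries are $0$.
\end{definition}

The walk matrix is defined as before. The generalized spectrum of $G$ consists of the spectra of $A$ and $J-I-A$, where $J=ee^*$. Reversing all directed edges replaces $A$ by $\overline A$ and preserves both spectra. We call $G$ \emph{self-converse} if the reversed graph is isomorphic to $G$. The main theorem of \cite{WQQW} and the conjecture behind it read as follows.

\begin{theorem}[{\cite[Theorem 22]{WQQW}}]\label{main}
Let $G$ and $H$ be self-converse mixed graphs on $n$ vertices with the same generalized spectrum. Assume that $2^{-\lfloor n/2\rfloor}\det W(G)$ is a square-free Gaussian integer. Then there is a unique unitary matrix $U$ with
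\begin{equation}\label{U}
U^*A(G)U=A(H),\qquad Ue=e,
\end{equation}
and $(1+i)U$ is Gaussian integral.
\end{theorem}

\begin{conjecture}[{\cite[Conjecture 7]{WQQW}}]\label{conj}
Under the hypotheses of Theorem~\ref{main}, $G$ and $H$ are isomorphic.
\end{conjecture}

The conjecture was confirmed in \cite{WQQW} for undirected $G$ and for $n\le 6$. The journal version \cite{WQQWj} also treats mates $H$ that are not self-converse, under a stronger condition on $\det W$. Ji, Wang, Wang and Zhang \cite{JWWZ} obtained a criterion for a different Hermitian matrix, defined over the Eisenstein integers.

The proof in \cite{WQQW} is long. At an odd prime $p$ it constructs an isotropic eigenvector and lifts a solution of $W^*z\equiv0$ from modulus $p$ to modulus $p^2$. At $1+i$ it determines the rank and the kernel of $W^*$ and then studies Hermitian forms modulo $4$. To our knowledge, simpler arguments have been given only in the undirected case. Qiu, Wang, Wang and Zhang \cite{QWWZ} reproved Theorem~\ref{wang} by comparing the kernels of two walk matrices modulo $p$. Their method was developed further by Van Werde \cite{VW} and by Wang, Tang and Wang \cite{WTW}, who use the square root of a greatest common divisor of characteristic polynomials modulo $p$.

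The work closest to ours is that of Xiang \cite{X}, again for undirected graphs. Let $\chi$ be the characteristic polynomial of $A$ and let $h=e^*\adj(xI-A)e$. Xiang identifies the ring $\Z[x]/(\chi,h)$ with the discriminant module of the lattice $W\Z^n$, attaches an ideal to each mate, and shows that a local component whose ideals form a chain contributes no denominator. The ring and its identification (Lemma~\ref{coker}) thus appear in \cite{X}, and our step at odd primes is a relative of this chain criterion. For mixed graphs, the ideals at $1+i$ need not form a chain (Example~\ref{ex}).

We use the ring $\Z[i][x]/(\chi,h)$, but no lattices, eigenvectors or ranks modulo $p$. An adjugate identity supplies explicit elements of square zero whose products control the entries of $U$. At an odd prime these products vanish because the ring has length at most two. At $1+i$ we only need that $d\mid a^2$ and $d\mid b^2$ imply $d\mid ab$ in $\F_2[x]$.

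Section 2 fixes notation and constructs $U$. Section 3 contains the congruences we need, and Section 4 proves Theorem~\ref{main}. Section 5, which is not needed for that proof, settles Conjecture~\ref{conj} and its counterpart in \cite{WQQWj}. Section 6 contains closing remarks.

\section{The adjugate and the unitary matrix}

Put $R=\Z[i]$, $\pi=1+i$ and $k=\lfloor n/2\rfloor$. Then $2=-i\pi^2$, $R/(\pi)=\F_2$, and $\overline z\equiv z\pmod 2$ for all $z\in R$. A Gaussian prime is \emph{odd} if it is not an associate of $\pi$. Complex conjugation acts on polynomials through their coefficients.

For a mixed graph $G$ with $A=A(G)$, let
\[
\chi=\det(xI-A),\qquad Q_A=\adj(xI-A),\qquad h=e^*Q_Ae .
\]
Since $Q_A^*=Q_A$, both $\chi$ and $h$ lie in $\Z[x]$. Expanding $\chi\cdot(xI-A)^{-1}$ in powers of $x^{-1}$ and taking the polynomial part gives
\begin{equation}\label{exp}
Q_A=\chi\sum_{j\ge0}A^jx^{-j-1}=\sum_{j=0}^{n-1}\chi_jA^j ,
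\end{equation}
where $\chi_j\in\Z[x]$ is the polynomial part of $\chi/x^{j+1}$, and so is monic of degree $n-1-j$. In particular, $Q_A=x^{n-1}I+(\text{lower terms})$.

The next lemma is standard \cite{JN,WX,WQQW}.

\begin{lemma}\label{unitary}
Let $G$ and $H$ be mixed graphs with the same generalized spectrum and $\det W(G)\ne0$. Then they have the same $\chi$ and $h$, and $U=W(G)W(H)^{-1}$ is the only unitary matrix satisfying \eqref{U}.
\end{lemma}

\begin{proof}
Write $B=A(H)$. As $\det(xI-A+J)=\chi+h$, the generalized spectrum determines $\chi$ and $h$. By \eqref{exp} it therefore determines all the numbers $e^*A^je$. Thus $W(G)^*W(G)=W(H)^*W(H)$, and $U=W(G)W(H)^{-1}$ is defined and unitary. It sends $B^je$ to $A^je$ for $0\le j<n$, and also for $j=n$ by the Cayley--Hamilton theorem. Hence $Ue=e$ and $AU=UB$. Conversely, \eqref{U} forces $UW(H)=W(G)$.
\end{proof}

The \emph{level} $\ell(U)$ of \cite{WQQW} is the generator, with $\re\ell(U)>0$ and $\im\ell(U)\ge0$, of the ideal of all $\gamma\in R$ for which $\gamma U$ is Gaussian integral. So the last assertion of Theorem~\ref{main} says that $\ell(U)\in\{1,1+i\}$.

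\section{Some congruence relations}

From now on $G$, $H$ and $U$ are as in Lemma~\ref{unitary}, with $A=A(G)$, $B=A(H)$ and $W=W(G)$. We define two vectors over $R[x]$ and a ring:
\[
f=Q_Ae,\qquad g=Q_Be,\qquad D=R[x]/(\chi,h).
\]
The entries of $f$ and $g$ are denoted by $f_s$ and $g_t$. Since $Q_B=U^*Q_AU$, we have $g=U^*f$.

The first congruence below is a case of Jacobi's classical theorem on minors of the adjugate. We prove it directly.

\begin{lemma}\label{key}
Modulo $\chi$, over $\C[x]$,
\[
ff^*\equiv hQ_A,\qquad gg^*\equiv hQ_B,\qquad fg^*\equiv hQ_AU .
\]
In particular, $f_s\overline{f_t}=g_s\overline{g_t}=0$ in $D$ for all $s,t$.
\end{lemma}

\begin{proof}
From $Q_A(xI-A)=\chi I$ we get $Q_AA\equiv xQ_A$. Hence, for $m\ge0$,
\begin{equation}\label{shift}
Q_AA^me\equiv x^mf,\qquad f^*A^me=e^*Q_AA^me\equiv x^mh .
\end{equation}
So $ff^*A^me\equiv x^mhf\equiv hQ_AA^me$, which says that $(ff^*-hQ_A)W\equiv0$. Multiplying by $W^{-1}$ gives the first congruence, and the other two follow from $g=U^*f$. The first two congruences have both sides over $R[x]$. As $\chi$ is monic, they hold over $R[x]$.
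\end{proof}

\begin{lemma}\label{coker}
As an $R$-module, $D$ is isomorphic to $R^n/W^*WR^n$. Moreover, $h$ is invertible modulo $\chi$ in $\C[x]$.
\end{lemma}

\begin{proof}
By \eqref{shift} and \eqref{exp}, $x^mh\equiv\sum_{j=0}^{n-1}(e^*A^{j+m}e)\chi_j\pmod\chi$. Thus the nonsingular matrix $W^*W$ represents multiplication by $h$ on $R[x]/(\chi)$, from the basis $1,x,\ldots,x^{n-1}$ to the basis $\chi_0,\ldots,\chi_{n-1}$. The cokernel of this map is $D$.
\end{proof}

\begin{lemma}\label{crit}
Let $\gamma\in R$. If $\gamma f_s\overline{g_t}=0$ in $D$ for all $s,t$, then $\gamma U$ is Gaussian integral.
\end{lemma}

\begin{proof}
By hypothesis, $\gamma fg^*\equiv hM\pmod\chi$ for a matrix $M$ over $R[x]$, whose entries we may take of degree less than $n$. Apply Lemma~\ref{key} and cancel $h$ by Lemma~\ref{coker}. This gives $\gamma Q_AU\equiv M\pmod\chi$, and hence $\gamma Q_AU=M$ by degrees. The coefficient of $x^{n-1}$ on the left is $\gamma U$.
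\end{proof}

The last two lemmas of this section record the effect of self-converseness and of the zero diagonal. The assertions about $\det W$ and $e^*A^je$ also appear in \cite{WQQW}.

\begin{lemma}\label{sc}
If $G$ is self-converse, then $\overline{\det W}=\pm\det W$, and $f_s^2=\overline{f_s}^{\,2}=0$ in $D$ for all $s$. If $H$ is self-converse, then $g_t^2=\overline{g_t}^{\,2}=0$ in $D$ for all $t$.
\end{lemma}

\begin{proof}
Let $\overline A=P^{-1}AP$ with $P$ a permutation matrix. As $Pe=e$, we have $\overline W=P^{-1}W$ and $\overline f=P^{-1}f$. The first equation gives the claim on $\det W$. By the second, $f$ and $\overline f$ have the same entries up to order, so Lemma~\ref{key} gives the claim on squares. The argument for $H$ is the same.
\end{proof}

\begin{lemma}\label{parity}
For $u\in R^n$ and $j\ge0$,
\begin{equation}\label{par}
u^*A^{2j+1}u\equiv0,\qquad u^*A^{2j}u\equiv e^*A^ju\pmod\pi .
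\end{equation}
Consequently $xh\equiv n\chi\pmod2$.
\end{lemma}

\begin{proof}
For $v=A^ju$ we have $v^*Av=2\re\sum_{s<t}\overline{v_s}a_{st}v_t$ and $v^*v\equiv\sum_sv_s\pmod\pi$, which is \eqref{par}. Taking $u=e$, we see by induction that the integer $e^*A^je$ is even for every $j\ge1$. Then \eqref{exp} gives $h\equiv n\chi/x\pmod 2$.
\end{proof}

\section{Proof of the main result}

Let $\Delta=\det W^*W=\overline{\det W}\det W$, and let $v_p$ denote the valuation at a Gaussian prime $p$. By Lemma~\ref{coker}, $\Delta$ annihilates $D$. The Chinese remainder theorem therefore gives a decomposition of rings
\[
D=\prod_pD_p,\qquad D_p=D/p^{v_p(\Delta)}D,
\]
where $p$ runs over the Gaussian primes up to associates. By the same lemma and the structure theorem for modules over a principal ideal domain,
\begin{equation}\label{length}
D_p\text{ has length }v_p(\Delta)\text{ as an $R$-module.}
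\end{equation}
We examine the product $f_s\overline{g_t}$ in each factor.

\subsection{The case of odd $p$}

\begin{theorem}\label{odd}
Let $G$ and $H$ be self-converse, and let $p$ be an odd Gaussian prime with $p^2\nmid\det W$. Then $f_s\overline{g_t}=0$ in $D_p$ for all $s,t$.
\end{theorem}

\begin{proof}
Let $a$ and $b$ be the images of $f_s$ and $\overline{g_t}$ in $D_p$. By Lemma~\ref{sc}, $a^2=b^2=0$ and $v_p(\Delta)=2v_p(\det W)\le2$. If $ab\ne0$, then
\[
D_p\supsetneq(a)\supsetneq(ab)\supsetneq0,
\]
because $1=ay$ would give $a=a^2y=0$, and $a=aby$ would give $ab=ab^2y=0$. This chain has length $3$, contrary to \eqref{length}.
\end{proof}

\subsection{The case $p=1+i$}

Put $d=\chi$ if $n$ is even and $d=h$ if $n$ is odd. In both cases $d$ has degree $2k$ and odd leading coefficient. By Lemma~\ref{parity},
\begin{equation}\label{ideal}
(2,\chi,h)=(2,d)\quad\text{in }R[x].
\end{equation}

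\begin{theorem}\label{even}
Suppose that $v_\pi(\det W)=2k$. Then $D_\pi=R[x]/(2,d)$, and $\pi f_s\overline{g_t}=0$ in $D_\pi$ for all $s,t$.
\end{theorem}

\begin{proof}
By \eqref{ideal}, $D/2D=R[x]/(2,d)$. This module is free of rank $2k$ over $R/(2)$, so it has length $4k$. It is a quotient of $D_\pi$, which has length $4k$ by \eqref{length}. Hence the two are equal.

Now reduce modulo $\pi$, where conjugation is trivial. The relations $f_s\overline{f_s}=g_t\overline{g_t}=0$ of Lemma~\ref{key} give $d\mid f_s^2$ and $d\mid g_t^2$ in $\F_2[x]$. So $d^2\mid(f_sg_t)^2$, and $d\mid f_sg_t$ by unique factorization. Thus $f_s\overline{g_t}\in(\pi,d)$ in $R[x]$, and $\pi f_s\overline{g_t}\in(2,d)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Lemma~\ref{unitary} gives the existence and uniqueness of $U$. The Gaussian integer $2^{-k}\det W$ is real or purely imaginary by Lemma~\ref{sc}. If $\pi$ divided it, so would $2=-i\pi^2$, contrary to square-freeness. Hence $v_\pi(\det W)=2k$. By Theorems~\ref{odd} and~\ref{even}, $\pi f_s\overline{g_t}$ vanishes in every $D_p$, and hence in $D$. By Lemma~\ref{crit}, $\pi U$ is Gaussian integral.
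\end{proof}

\section{Further discussion of $p=1+i$}

The proof above never used the fact that $B$ has zero diagonal. Without this fact the factor $1+i$ cannot be removed.

\begin{example}\label{ex}
Let $G$ be a single directed edge, and take
\[
A=\begin{pmatrix}0&i\\-i&0\end{pmatrix},\qquad
U_0=\frac1{1+i}\begin{pmatrix}1&i\\i&1\end{pmatrix}.
\]
Then $\det W=-2i$, $U_0e=e$ and $U_0^*AU_0=\diag(-1,1)$, and the unitary matrix $U_0$ has level $1+i$. Here $D=R[x]/(2,(x+1)^2)$, in which neither of the ideals $(\pi)$ and $(x+1)$ contains the other.
\end{example}

Using both diagonals, we now improve Theorem~\ref{even}. Neither graph needs to be self-converse for this.

\begin{theorem}\label{sharp}
Suppose that $v_\pi(\det W)=2k$. Then $f_s\overline{g_t}=0$ in $D_\pi$ for all $s,t$.
\end{theorem}

\begin{lemma}\label{square}
In $\F_2[x]$, the polynomial $d$ is a square, and for all $s,t$,
\[
\chi\cdot(Q_A)_{ss}=xf_s^2,\qquad \chi\cdot(Q_B)_{tt}=xg_t^2 .
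\]
\end{lemma}

\begin{proof}
Modulo $\pi$ the matrix $A$ is alternating, so its principal minors of odd order vanish. Hence $\chi$ involves only the powers $x^{n-2j}$. By Lemma~\ref{parity}, $d$ reduces to $\chi$ for even $n$ and to $\chi/x$ for odd $n$. It therefore involves only even powers of $x$, and is a square.

Let $u$ be the $s$-th standard basis vector. By \eqref{exp} and \eqref{par}, in $\F_2((x^{-1}))$ we have
\[
\frac{(Q_A)_{ss}}{\chi}=\sum_{j\ge0}(e^*A^ju)\,x^{-2j-1}
=x\Bigl(\sum_{j\ge0}(e^*A^ju)\,x^{-j-1}\Bigr)^2=\frac{xf_s^2}{\chi^2}.
\]
The same computation applies to $B$, which also has zero diagonal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Choose $\varphi\in\Z[x]$ with $\varphi^2\equiv d\pmod2$, so that $D_\pi=R[x]/(2,\varphi^2)$ by Theorem~\ref{even}. We saw in its proof that $\varphi^2$ divides $f_s^2$ and $g_t^2$ in $\F_2[x]$. Hence we can write
\[
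f_s=\varphi a+\pi b,\qquad g_t=\varphi a'+\pi b',
\]
with $a,a'\in\Z[x]$ and $b,b'\in R[x]$. Put $\delta=a'b+ab'$. Then
\[
f_s\overline{g_t}\equiv f_sg_t\equiv\varphi^2aa'+\pi\varphi\delta\pmod2,
\]
so it suffices to show that $\varphi\mid\delta$ in $\F_2[x]$.

We evaluate $E=a'^2f_s\overline{f_s}-a^2g_t\overline{g_t}$ in two ways. First,
\[
f_s\overline{f_s}=\varphi^2a^2+2\varphi a\re(\pi b)+2b\overline b,
\]
where $\re(\pi b)=\re b-\im b\equiv b$ and $b\overline b\equiv b^2\pmod\pi$. The same holds for $g_t$. The terms in $\varphi^2$ cancel in $E$, so $E/2\in\Z[x]$ and
\begin{equation}\label{E}
E/2\equiv\delta^2+\varphi aa'\delta\pmod\pi .
\end{equation}
Second, Lemma~\ref{key} gives $E\equiv hS\pmod\chi$, where
\[
S=a'^2(Q_A)_{ss}-a^2(Q_B)_{tt}\in\Z[x].
\]
By Lemma~\ref{square}, $\chi S=x(a'^2f_s^2-a^2g_t^2)=0$ in $\F_2[x]$. Hence $S/2\in\Z[x]$. Since $\chi$ is monic, $E/2\equiv h\cdot(S/2)\pmod\chi$ holds in $\Z[x]$, so $E/2\in(\chi,h)$. Together with \eqref{ideal} and \eqref{E}, this shows that
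\[
\varphi^2\mid\delta^2+\varphi aa'\delta\quad\text{in }\F_2[x].
\]
Suppose that some irreducible polynomial has multiplicity $m$ in $\delta$ and multiplicity greater than $m$ in $\varphi$. Then its multiplicity in $\delta^2+\varphi aa'\delta$ is exactly $2m$, which is less than its multiplicity in $\varphi^2$. This is impossible, so $\varphi\mid\delta$.
\end{proof}

Part (i) of the next corollary is Conjecture~\ref{conj}, and it contains Theorem~\ref{wang}. Part (ii) was conjectured in \cite{WQQWj}, where a Gaussian integer is called \emph{norm-free} if it is not divisible by $p\overline p$ for any Gaussian prime $p$.

\begin{corollary}\label{dgs}
Let $G$ be a self-converse mixed graph, and let $H$ be a mixed graph with the same generalized spectrum. Then $H$ is isomorphic to $G$ in each of the following cases:
\begin{enumerate}
\item[\textup{(i)}] $2^{-k}\det W$ is a square-free Gaussian integer and $H$ is self-converse;
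\item[\textup{(ii)}] $2^{-k}\det W$ is a norm-free Gaussian integer.
\end{enumerate}
\end{corollary}

\begin{proof}
A Gaussian integral unitary matrix has exactly one nonzero entry in each row and column. If it fixes $e$, it is a permutation matrix. By Lemma~\ref{crit}, it is therefore enough to show that $f_s\overline{g_t}=0$ in every $D_p$. In case (i), this follows from Theorems~\ref{odd} and~\ref{sharp}.

In case (ii), $2^{-k}\det W$ is real or purely imaginary, so it is a unit times a product of distinct rational primes congruent to $3$ modulo $4$. Theorem~\ref{sharp} deals with $D_\pi$. Every other nonzero factor $D_p$ belongs to one of these rational primes. It has length $2$, and conjugation induces an automorphism of it.

Let $a$ and $b$ be the images of $f_s$ and $\overline{g_t}$ in such a factor. Then $a^2=0$ by Lemma~\ref{sc}, and $b\overline b=0$ by Lemma~\ref{key}. We may assume that $a\ne0$. Then $(a)$ is a maximal ideal by the length bound, and it is the only one because $a$ is nilpotent. The element $b$ is not a unit, since otherwise $b\overline b$ would be a unit too. Hence $b\in(a)$ and $ab=0$.
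\end{proof}

\section{Concluding remarks}

The proof of Theorem~\ref{main} rests on the congruence $fg^*\equiv hQ_AU\pmod\chi$, which turns the integrality of $U$ into the vanishing of the products $f_s\overline{g_t}$ in $D$. The remaining hypotheses have separate roles. Self-converseness makes $\det W$ real or purely imaginary and gives $f_s^2=g_t^2=0$. Square-freeness bounds the size of $D$. The zero diagonal of $A$ identifies $D_{1+i}$, and the zero diagonal of $B$ is needed only to exclude the level $1+i$.

Lemma~\ref{crit} holds whenever $\det W\ne0$. It would be interesting to find weaker conditions on $D$ that force the same products to vanish, and so to reach mixed graphs whose walk determinant has repeated odd factors.

\end{document}
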